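\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ox}{\otimes}
\newcommand{\sq}{\square}
\newcommand{\glr}{\mathfrak{gl}_r}
\newcommand{\lamb}{\lambda_\bullet}
\newcommand{\crys}{\mathtt{B}}
\newcommand{\SYT}{\mathtt{SYT}}
\newcommand{\sing}{\mathsf{sing}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\numberwithin{equation}{section}

\title{The Galois group of Bethe vectors for the Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

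\begin{document}

\begin{abstract}
White showed that the pure cactus group maps to the Galois group of the spectrum of the Bethe algebras for $\glr$. We compute this Galois group for every multiplicity space of $L(\lambda)\ox V^{\ox n}$, where $V$ is the vector representation. It is the full symmetric group, apart from two explicit families in which it is a symmetric group acting on subsets or a Weyl group of type $D$ (type $B$ in two small cases). For a product of arbitrary irreducible modules with $V^{\ox n}$, we prove that the Galois group is the full symmetric group whenever the highest weight contains an explicit staircase. The main step is to tell apart the local branches of the discriminant near the boundary of the moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Galois group of the Gaudin model}

Let $\lamb=(\lambda^{(1)},\ldots,\lambda^{(k)})$ and $\mu$ be partitions with at most $r\ge2$ rows, and let $L(\lamb)^{\sing}_\mu$ be the space of singular vectors of weight $\mu$ in the $\glr$-module $L(\lambda^{(1)})\ox\cdots\ox L(\lambda^{(k)})$. Call its dimension $N$. For distinct $z_1,\ldots,z_k\in\CC$ this space carries the commuting Gaudin Hamiltonians
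\begin{equation}\label{eq:ham}
H_i(z)=\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j},\qquad \Omega_{ij}=\sum_{a,b}e_{ab}^{(i)}e_{ba}^{(j)}.
\end{equation}
They lie in a larger commutative algebra, the Bethe algebra. As $z$ varies, the spectra of the Bethe algebras form a finite cover $\pi$ of $M_{0,k+1}(\CC)$ of degree $N$. We write
\[
G(\lamb;\mu)=\Gal(\pi)\subseteq S_N
\]
for its Galois group, which is also its monodromy group \cite{Harris}.

White \cite{White} posed the problem of describing this group. His main theorem gives a homomorphism $PJ_k\to G(\lamb;\mu)$ from the pure cactus group, and identifies the resulting action on a fibre with the action on the singular elements $\crys(\lamb)^{\sing}_\mu$ of a tensor product of crystals. Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW} extended this to all semisimple Lie algebras; see \cite{KR,FPR} for later developments. These results describe the monodromy along real loops, which is a subgroup of the Galois group. Here we determine the whole group.

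\subsection{The main results}

The \emph{content} of a box is its column index minus its row index. For a standard tableau $T$ of skew shape $\theta$, let $c(T)=(c_1,\ldots,c_n)$ list the contents of the boxes containing $1,\ldots,n$. We call $\theta$
\begin{itemize}
\item \emph{thin} if it is contained in the union of one row and one column;
\item \emph{symmetric} if $c(T)+c(T')$ is a constant vector for some $T,T'\in\SYT(\theta)$.
\end{itemize}
A partition is thin when it is a hook, and symmetric when it is self-conjugate. In general a thin shape is a hook, a hook rotated by $180^\circ$, or a disconnected union of a row and a column. Its \emph{arm} and \emph{leg} are the numbers of boxes in the row and in the column, not counting the corner if there is one. We regard the Weyl groups $W(D_j)\subset W(B_j)$ as permutation groups of the $2j$ vectors $\pm e_i$, and write $\sq=(1)$, so that $V=L(\sq)$.

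\begin{Theorem}\label{thm:skew}
Let $\theta=\mu/\lambda$ have $n\ge2$ boxes, let $N=|\SYT(\theta)|$, and let $G=G(\lambda,\sq^n;\mu)$. Up to isomorphism of permutation groups, $G$ is as follows.
\begin{enumerate}[(i)]
\item If $\theta$ is thin, with arm $p$ and leg $l$, then $G$ is the group induced by $S_{p+l}$ on $l$-element subsets.
\item If $\theta$ is neither thin nor symmetric, then $G=S_N$.
\item If $\theta$ is symmetric and not thin, then $G=W(D_{N/2})$, unless $n=3$ or $\theta$ is a $2\times2$ square. In these two cases $G$ is $W(B_3)$ and $W(B_1)$ respectively.
\end{enumerate}
\end{Theorem}

The second theorem allows any number of arbitrary highest weights.

\begin{Theorem}\label{thm:general}
Let $\lambda^{(1)},\ldots,\lambda^{(m)}$, $m\ge2$, be nonempty partitions with at most $r$ rows, and let $\ell$ be the sum of the lengths of their first rows. Suppose that
\[
\mu_i\ge (r+1-i)\ell+2\qquad(1\le i\le r),
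\]
and put $n=|\mu|-\sum_j|\lambda^{(j)}|$. Then $G(\lambda^{(1)},\ldots,\lambda^{(m)},\sq^n;\mu)=S_N$.
\end{Theorem}

For fixed $r$ and $\lambda^{(j)}$, the proportion of partitions $\mu$ satisfying the hypothesis tends to $1$ as $n\to\infty$. We do not determine the group for every $\lamb$. In particular, products with no factor $V$ are not treated.

The strategy is to find transpositions. Near the boundary of the moduli space, each pair of tableaux differing by the exchange of $1$ and $2$ gives a smooth local branch of the discriminant. Many of these branches agree on the boundary itself. We show that, for suitable pairs, they separate as soon as one leaves it, unless a symmetry forces them to coincide. Monodromy reduces this statement to a calculation with four boxes. Theorem~\ref{thm:general} then follows by combining these transpositions with White's theorem.

\subsection{The vector representation}

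The closest earlier result is due to Liao and Rybnikov \cite{LR}. For $\mu$ neither a hook nor self-conjugate they prove, using the classification of $3$-transitive groups, that the image of the cactus group in $\Sym(\SYT(\mu))$ contains the alternating group. Hence so does $G(\sq^n;\mu)$. For hooks and self-conjugate shapes they find the orbits on pairs of tableaux. They also show that the image is exactly the alternating group for infinitely many $\mu$, so real loops cannot decide between $A_N$ and $S_N$. Taking $\lambda=\emptyset$ above settles every $\mu$, and the proof also shows how different $\mu$ interact.

\begin{Corollary}\label{cor:vector}
Let $r\ge n\ge5$. If $\mu\vdash n$ is not a hook, then $G(\sq^n;\mu)$ is $W(D_{N/2})$ when $\mu=\mu^t$ and $S_N$ otherwise. The Galois group of the spectrum on the whole of $(V^{\ox n})^{\sing}$ is
\[
S_{n-1}\times\prod_{\{\mu,\mu^t\}}G(\sq^n;\mu),
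\]
with one factor for each non-hook partition of $n$ up to conjugation.
\end{Corollary}

Together with \cite{LR}, this shows that White's homomorphism fails to be surjective for infinitely many $\mu$.

\subsection{Schubert problems}

Mukhin, Tarasov and Varchenko \cite{MTV} identify $\pi$ with a family of intersections of Schubert varieties for osculating flags. When $\lamb=(\sq^n)$ and $\mu$ is a rectangle, these are the fibres of the Wronski map. In that case Purbhoo \cite{Purbhoo} constructed loops whose monodromies refine the Bender--Knuth involutions, and we use such loops throughout. Brazelton and Levinson \cite[Remark~6.6]{BL} state, with a reference to \cite{Purbhoo}, that the group is the full symmetric group for non-square rectangles; we claim no novelty for those shapes. For squares, the involution behind Theorem~\ref{thm:skew}(iii) was studied by Hein, Sottile and Zelenko \cite{HSZ}. Our upper bound in that case adapts their idea that a fixed locus of codimension two forces a parity constraint.

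Monodromy over osculating flags is a subgroup of monodromy over all flags. So in Theorems~\ref{thm:skew}(ii) and~\ref{thm:general}, the Schubert problem given by $\lamb$ and the complement $\mu^{\mathsf c}$ of $\mu$ in a rectangle also has Galois group $S_N$. Leykin and Sottile \cite{LS} found this numerically for many problems of the first kind. For results on alternating groups and double transitivity see \cite{BMS,SW,LR}.

\subsection{Outline}

Section~\ref{sec:prelim} writes the Hamiltonians in Young's basis and proves a polynomial identity for them. Section~\ref{sec:branch} separates the branches of the discriminant. Section~\ref{sec:groups} deduces Theorem~\ref{thm:skew} and Corollary~\ref{cor:vector}, recalls what we need about crystals, and proves Theorem~\ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Boxes are partially ordered by $(i,j)\le(i',j')$ if $i\le i'$ and $j\le j'$. Two boxes whose contents differ by at most $1$ are comparable. A standard tableau of given shape is therefore determined by its content vector, and we often identify the two. Since skew shapes are convex for this order,
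\begin{equation}\label{eq:repeat}
\text{between two equal entries $x$ of $c(T)$, both $x-1$ and $x+1$ occur.}
\end{equation}

The Bender--Knuth involution $t_i$ exchanges $c_i$ and $c_{i+1}$ if $|c_i-c_{i+1}|\ge2$, and otherwise fixes $T$. The $t_i$ generate a transitive group on $\SYT(\theta)$. For $d\ge2$, let $t_{i,d}$ exchange $c_i$ and $c_{i+1}$ if $|c_i-c_{i+1}|=d$, and otherwise fix $T$. Thus $t_i=\prod_dt_{i,d}$.

Shapes $\theta,\theta'$ are \emph{equivalent} if $c(T')=\gamma\pm c(T)$ for some $T\in\SYT(\theta)$, $T'\in\SYT(\theta')$ and constant $\gamma$. Applying the $t_i$, we see that the same formula then defines a bijection $\SYT(\theta)\to\SYT(\theta')$. If $\theta=\theta'$, summing contents determines $\gamma$ from the sign. The plus sign gives the identity. The minus sign occurs exactly when $\theta$ is symmetric, and gives an involution $T\mapsto T^*$, which has no fixed points when $n\ge2$.

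\subsection{The Hamiltonians in Young's basis}

For $\theta=\mu/\lambda$ let $M_\theta=(L(\lambda)\ox V^{\ox n})^{\sing}_\mu$. Number the factors $0,\ldots,n$ and put $z_0=0$. From now on $i,j\ge1$, so that $\Omega_{ij}$ exchanges two copies of $V$. By Schur--Weyl duality $M_\theta$ is a skew Specht module, on which $y_i=\Omega_{0i}+\sum_{j<i}\Omega_{ij}$ acts as a Jucys--Murphy element. Young's orthogonal form \cite{OV} gives a basis $v_T$, $T\in\SYT(\theta)$, with
\begin{equation}\label{eq:young}
y_iv_T=c_iv_T,\qquad \Omega_{i,i+1}v_T=d^{-1}v_T+\sqrt{1-d^{-2}}\,v_{t_iT},\qquad d=c_{i+1}-c_i.
\end{equation}
These formulas do not involve $r$.

Put $\tau_i=z_i/z_{i+1}$, and $\tau_{ij}=\tau_i\cdots\tau_{j-1}$ for $i<j$. The operators $q_i=z_iH_i$ are
\begin{equation}\label{eq:q}
q_i=\Omega_{0i}+\sum_{j\ne i}\frac{z_i\,\Omega_{ij}}{z_i-z_j}
=y_i+\sum_{j<i}\frac{\tau_{ji}\,\Omega_{ij}}{1-\tau_{ji}}-\sum_{j>i}\frac{\tau_{ij}\,\Omega_{ij}}{1-\tau_{ij}}.
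\end{equation}
They are regular on $Y=\{\tau\in\CC^{n-1}\mid \tau_{ij}\ne1\text{ for all }i<j\}$, which contains $M_{0,n+2}(\CC)$ as a dense open set. At $\tau=0$ their joint spectrum is simple, with eigenlines $\CC v_T$. Wherever it is simple, their eigenlines are those of the Bethe algebra.

Let $\Theta$ be a finite set of shapes with $n$ boxes, and let $Y^\circ\subseteq Y$ be the Zariski open set on which the joint spectrum is simple on each $M_\theta$, $\theta\in\Theta$. The monodromy of the eigenlines over $Y^\circ$, based at $0$, is a group
\[
G_\Theta\subseteq\prod_{\theta\in\Theta}\Sym(\SYT(\theta)).
\]
For a single shape we write $G_\theta$. Passing to a dense Zariski open set does not change a monodromy group, so $G_\theta\cong G(\lambda,\sq^n;\mu)$.

\begin{Lemma}\label{lem:symmetries}
\begin{enumerate}[(i)]
\item An equivalence $c(T')=\gamma\pm c(T)$ lifts to an isomorphism $M_\theta\to M_{\theta'}$ which carries $\gamma\pm q_i$ to $q_i$. In particular, if $\theta$ is symmetric then $G_\theta$ commutes with $*$.
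\item Rotating $\theta$ by $180^\circ$ does not change the permutation group $G_\theta$.
\item If $\theta$ has a unique minimal box, deleting it does not change $G_\theta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i) use \eqref{eq:young}. With the plus sign send $v_T$ to $v_{T'}$. With the minus sign send $v_T$ to $\operatorname{sgn}(T)v_{T'}$, where $\operatorname{sgn}(T)$ is the sign of the reading word; this carries $\gamma-y_i$ to $y_i$ and $-\Omega_{ij}$ to $\Omega_{ij}$.

Rotation reverses and negates content vectors, up to a constant. It replaces $y_i$ by $-y_{n+1-i}$ and $\Omega_{ij}$ by $\Omega_{n+1-i,n+1-j}$. After the substitution $\tau_i\mapsto\tau_{n-i}$ it therefore replaces $q_i$ by $-q_{n+1-i}$, which gives (ii).

In (iii) we may assume $\lambda=\emptyset$, by (i). A trivial tensor factor does not affect \eqref{eq:ham}, so both groups are $G(\sq^n;\mu)$.
\end{proof}

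\subsection{The characteristic identity}

Put
\[
A_{ij}=\frac{z_iz_j}{(z_i-z_j)^2}=\frac{\tau_{ij}}{(1-\tau_{ij})^2}.
\]
The next identity is a form of the known duality between the Gaudin and Calogero--Moser systems \cite{MTV2,ALTZ,BLZZ}. We prove the version that we need.

\begin{Proposition}\label{prp:identity}
On $M_\theta$ we have
\begin{equation}\label{eq:identity}
\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}A_{ij}\prod_{i\text{ unmatched}}(t-q_i)=\prod_{i=1}^n(t-c_i),
\end{equation}
where $\mathcal M$ runs over the partial matchings of $\{1,\ldots,n\}$ and the $c_i$ are the contents of $\theta$.
\end{Proposition}

\begin{proof}
The left side is regular on $(\PP^1)^n$ away from the divisors $z_i=z_j$. We check that it has no pole along $z_1=z_2$; the other divisors are treated in the same way, using the first expression in \eqref{eq:q}. At a general point of this divisor $q_1+q_2$ and the $q_j$, $j\ge3$, are regular. Grouping matchings according to the partners of $1$ and $2$, it is enough to consider
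\[
A_{1j}(t-q_2)+A_{2j}(t-q_1)\qquad\text{and}\qquad(t-q_1)(t-q_2)+A_{12}.
\]
The first is regular because $q_1$ has a simple pole and $A_{1j}-A_{2j}$ vanishes on the divisor. For the second, write
\[
\frac{q_1-q_2}{2}=\frac{z_1+z_2}{2(z_1-z_2)}\,\Omega_{12}+R.
\]
Here $R$ is regular and anticommutes with $\Omega_{12}$ when $z_1=z_2$. The square of this operator is therefore $A_{12}$ plus a regular term, as required. So the left side of \eqref{eq:identity} does not depend on $z$, and we evaluate it at $\tau=0$.
\end{proof}

On the hyperplane $\tau_k=0$, formula \eqref{eq:q} respects the decomposition
\begin{equation}\label{eq:split}
M_{\mu/\lambda}=\bigoplus_{|\kappa/\lambda|=k}M_{\kappa/\lambda}\ox M_{\mu/\kappa}.
\end{equation}
The operators $q_1,\ldots,q_k$ become those of the first factor and $q_{k+1},\ldots,q_n$ those of the second. By \eqref{eq:identity}, a joint eigenvalue of either collection determines $\kappa$.

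\subsection{Loops in the coordinate axes}

For $d\ge2$ the function $d^2+4\tau/(1-\tau)^2$ has two simple zeros, which are complex conjugate and not real. Let $\zeta_d$ be the one in the upper half plane. The following is due to Purbhoo \cite{Purbhoo} for rectangles.

\begin{Lemma}\label{lem:axis}
A loop in the $\tau_i$-axis which encircles only $\zeta_d$ has monodromy $t_{i,d}$. Hence $t_{i,d}\in G_\Theta$.
\end{Lemma}

\begin{proof}
On this axis $q_j=y_j$ for $j\ne i,i+1$. The joint eigenspaces of these operators in $M_\theta$ are the lines and planes $\CC v_T+\CC v_{t_iT}$. On such a plane \eqref{eq:identity} gives
\begin{equation}\label{eq:two}
q_i+q_{i+1}=c_i+c_{i+1},\qquad (q_i-q_{i+1})^2=(c_i-c_{i+1})^2+4A_{i,i+1}.
\end{equation}
So its two eigenlines are exchanged exactly when $|c_i-c_{i+1}|=d$.
\end{proof}

\section{Branches of the discriminant}\label{sec:branch}

In this section we fix an integer $d=2a\ge2$ and work near the point $o=(\zeta_d,0,\ldots,0)$ of $Y$. The goal is Proposition~\ref{prp:separate}.

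\subsection{The branch attached to a pair of tableaux}

Let $T\in\SYT(\theta)$ satisfy $|c_1-c_2|=d$, with $n\ge3$. The \emph{tail} of the pair $\{T,t_1T\}$ is the sequence
\[
w=(c_3-\gamma,\ldots,c_n-\gamma),\qquad\gamma=\tfrac12(c_1+c_2).
\]
After a translation the two content vectors are $(a,-a,w)$ and $(-a,a,w)$. A \emph{tail} is any sequence obtained in this way from some skew shape. The $t_{j,d'}$ with $j\ge3$ act on tails.

At $o$ the plane $\CC v_T+\CC v_{t_1T}$ is a joint eigenspace of the diagonal operators $q_3,\ldots,q_n$. Spectral projection extends it to a holomorphic family of planes $E$ near $o$, stable under all the $q_i$. Let $\chi(h)$ be the characteristic polynomial of $\frac12(q_1-q_2)$ on $E$. By \eqref{eq:split} and \eqref{eq:two},
\begin{equation}\label{eq:chi}
\chi(h)=h^2-a^2-A_{12}\qquad\text{when }\tau_2=0.
\end{equation}
The discriminant of $\chi$ thus has a simple zero in the variable $\tau_1$. Its zero set is a smooth germ of hypersurface at $o$, on which $\tau_1$ is a holomorphic function of the other coordinates. By Lemma~\ref{lem:symmetries}(i) this germ depends only on $w$. We denote it by $Z_w$, and write $w\approx w'$ if $Z_w=Z_{w'}$.

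\begin{Lemma}\label{lem:meridian}
Let $w$ be the tail of a pair whose shape lies in $\Theta$. Then $G_\Theta$ contains the product of the transpositions $(T'\ \,t_1T')$ over all pairs with shape in $\Theta$, with $|c_1-c_2|=d$, and with tail $w'\approx w$.
\end{Lemma}

\begin{proof}
Near $o$ each $M_\theta$ is a sum of holomorphic families of lines and planes, separated by the eigenvalues of $q_3,\ldots,q_n$. The spectrum is simple away from the finitely many germs $Z_{w'}$. Travel along the $\tau_1$-axis from $0$ to a point near $o$, circle a general point of $Z_w$, and return. The two eigenlines of a plane are exchanged if its germ equals $Z_w$. All other eigenlines are fixed.
\end{proof}

\begin{Lemma}\label{lem:rules}
We have $w\approx-w$. If $w\approx w'$, then their initial segments of any given length are related by $\approx$, and $t_{j,d'}w\approx t_{j,d'}w'$ for all $j\ge3$ and $d'\ge2$.
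\end{Lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:symmetries}(i). For the second, set the last coordinates $\tau_j$ equal to zero and use \eqref{eq:split}.

For the third, consider a path from $o$ in the locus $\tau_1=\zeta_d$, $\tau_2=0$. In \eqref{eq:split} with $k=2$, the plane $E$ is the product of $M_{\kappa/\lambda}$ with an eigenline of $M_{\mu/\kappa}$. As long as the spectrum on $M_{\mu/\kappa}$ stays simple, this product is a full generalised eigenspace of $q_3,\ldots,q_n$. So $E$ and its germ continue analytically along the path, and an equality of germs persists. Now let $\tau_j$ run around the loop of Lemma~\ref{lem:axis}. This continues $Z_w$ to $Z_{t_{j,d'}w}$.
\end{proof}

\subsection{Three and four boxes}

We translate contents so that they begin $(a,-a)$, and scale $z$ so that $z_1-z_2=1$. Put
\[
A=A_{12}=z_1z_2,\qquad\sigma=z_1+z_2,\qquad\xi_j=1/z_j,\qquad\xi=\xi_3.
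\]
Then $\sigma^2=1+4A$ and $\xi_4=\tau_3\xi$. We can use $A,\xi$ as local coordinates in place of $\tau_1,\tau_2$. At $o$ we have $A=-a^2$, and $\sigma$ takes a value $\sigma_0$ with $\sigma_0^2=1-4a^2\ne0$. By \eqref{eq:repeat}, no entry of a tail $(b)$ or $(b,e)$ equals $\pm a$. We write $u=b^2-a^2\ne0$.

For a tail $(b,e)$ the germ continues along the real segment $-1\le\tau_3\le0$. Indeed, either $M_{\mu/\kappa}$ is a line, or $|b-e|\ge2$ and $(b-e)^2+4A_{34}\ge3$ on this segment.

\begin{Lemma}\label{lem:expansion}
\begin{enumerate}[(i)]
\item The germ $Z_{(b)}$ is given by $A+a^2=a^2\sigma_0\,\xi/u+O(\xi^2)$.
\item Let $(b,e)$ be a tail with either $e=b+\eta$, $\eta=\pm1$, or $e=-b$, $|b|\ge1$. At $\tau_3=-1$ the continuation of $Z_{(b,e)}$ is given by
\[
A+a^2=\frac{2a^2\sigma_0^2}{u^2}\,(u-X)\,\xi^2+O(\xi^3),\qquad
X=\begin{cases}\eta b&\text{if }e=b+\eta,\\[2pt] \dfrac32-\dfrac{\sigma_0^2}{2u}&\text{if }e=-b,\ |b|\ge1.\end{cases}
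\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The discriminant of $\chi$ has a simple zero, so $q_1-q_2$ is not scalar on $E$. Hence each $q_i|_E$ is a linear polynomial in $q_1-q_2$ with holomorphic coefficients. The eigenvalues of the $q_i$, which we denote by the same letters, are thus holomorphic on the double cover $\chi(h)=0$. By \eqref{eq:chi} this cover has local coordinates $h,\xi$, together with $\tau_3$ when $n=4$. The germ is the graph of the critical value of $A$ as a function of $h$.

Write $q_1=s+h$ and $q_2=s-h$, and define $\alpha$ by
\[
P(t)=(t-q_1)(t-q_2)+A=t^2-a^2-2st+\alpha.
\]
Both $s$ and $\alpha$ vanish at $\xi=0$, and
\begin{equation}\label{eq:A}
A+a^2=h^2-s^2+\alpha.
\end{equation}
For $i\le2<j$ we have $A_{ij}=z_i\xi_j+2z_i^2\xi_j^2+O(\xi^3)$. So $R_j=A_{1j}(t-q_2)+A_{2j}(t-q_1)$ satisfies
\[
R_j=\xi_j\bigl(\sigma(t-s)+h\bigr)+2\xi_j^2\bigl((1+2A)(t-s)+\sigma h\bigr)+O(\xi^3).
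\]

For (i), identity \eqref{eq:identity} reads $P(t)(t-q_3)+R_3=(t^2-a^2)(t-b)$. Solving for $P(a)$ and $P(-a)$ and averaging gives $\alpha\equiv\xi(a^2\sigma+bh)/u$ modulo $\xi^2$. Now take the critical value of \eqref{eq:A}.

For (ii) put $Q(t)=(t-q_3)(t-q_4)+A_{34}$. Identity \eqref{eq:identity} reads
\begin{equation}\label{eq:four}
PQ+(t-q_4)R_3+(t-q_3)R_4+A_{13}A_{24}+A_{14}A_{23}=(t^2-a^2)(t-b)(t-e).
\end{equation}
Let $m=\frac12(b+e)$. The coefficient of $t^3$ allows us to write $q_3=m-s+k$ and $q_4=m-s-k$. At $\tau_3=-1$ we have $\xi_4=-\xi$ and $A_{34}=-\frac14$, so
\[
Q(t)=(t-b)(t-e)+2st+\beta,\qquad\beta=(m-s)^2-k^2-\tfrac14-be.
\]
The function $\beta$ vanishes at $\xi=0$. Let $\mm$ be the ideal $(h,\xi)$. Modulo $\mm^3$, the terms following $PQ$ in \eqref{eq:four} add up to
\[
2k\xi\bigl(\sigma(t-s)+h\bigr)+4(1-2a^2)\xi^2t(t-m)+2a^2\xi^2.
\]
The coefficients of $t^2$, $t$ and $1$ therefore give
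\begin{align}
\alpha+\beta+4ms-4s^2+4(1-2a^2)\xi^2&\equiv0\pmod{\mm^3},\label{eq:c2}\\
-(be+a^2)s-m\alpha+k\sigma\xi&\equiv0\pmod{\mm^2},\label{eq:c1}\\
be\,\alpha-a^2\beta+\alpha\beta+2k\xi(h-\sigma s)+2a^2\xi^2&\equiv0\pmod{\mm^3}.\label{eq:c0}
\end{align}

\emph{The case $e=b+\eta$.} We first find $s$ and $k$ to first order, by letting $\tau_3$ vary near $-1$. At $\xi=0$ the operator $\Omega_{34}$ acts on $E$ by $\eta$, so $q_3$ and $q_4$ take the values
\[
q_3^0=b-\frac{\eta\tau_3}{1-\tau_3},\qquad q_4^0=e+\frac{\eta\tau_3}{1-\tau_3}.
\]
Hence
\[
\Lambda(t)=\xi_3(t-q_4^0)+\xi_4(t-q_3^0)=(\xi_3+\xi_4)(t-e).
\]
Modulo $\xi^2$ the left side of \eqref{eq:four} is $PQ+(\sigma t+h)\Lambda$. Evaluating at $t=b$ and $t=e$ shows that
\[
Q\equiv(t-b)(t-e)-f\Lambda\pmod{\xi^2},\qquad f=(\sigma b+h)/u.
\]
For $\tau_3\ne-1$ we have $q_3^0\ne q_4^0$, and it follows that $q_j\equiv q_j^0+f\xi_j$ modulo $\xi^2$ for $j=3,4$. By continuity this also holds at $\tau_3=-1$, where $q_3^0=q_4^0=m$. There it says that $s\in\mm^2$ and $k\equiv\sigma_0b\,\xi/u$ modulo $\mm^2$.

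Now $\beta\equiv-2ms-k^2$ modulo $\mm^3$, and $\alpha\in\mm^2$ by \eqref{eq:c2}. Eliminating $ms$ between \eqref{eq:c2} and \eqref{eq:c0} gives
\[
(be-a^2)\alpha\equiv2a^2(\sigma_0^2\xi^2-k^2)\equiv2a^2\sigma_0^2\,\frac{u^2-b^2}{u^2}\,\xi^2\pmod{\mm^3}.
\]
The factor $be-a^2=u+\eta b$ is nonzero. Otherwise the integers $b+e$ and $d\ge2$ would satisfy $(b+e)^2=d^2+1$. Dividing by this factor and using \eqref{eq:A} gives the result.

\emph{The case $e=-b$.} Here $m=0$, and the value $k_0$ of $k$ at $h=\xi=0$ satisfies $k_0^2=b^2-\frac14=u-\frac14\sigma_0^2$. By \eqref{eq:c2} and \eqref{eq:c0}, both $\alpha+\beta$ and $b^2\alpha+a^2\beta$ lie in $\mm^2$, so $\alpha,\beta\in\mm^2$. By \eqref{eq:c1}, $s\equiv-k_0\sigma_0\xi/u$ modulo $\mm^2$. Eliminating $\beta$ gives
\[
u\alpha\equiv2k_0\xi h+(2u-4a^2)s^2+2a^2(2+\sigma_0^2)\xi^2\pmod{\mm^3}.
\]
Substitute this in \eqref{eq:A} and complete the square in $h$. Up to $O(\xi^3)$, the critical value is
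\[
2a^2\left(\frac{2+\sigma_0^2}{u}-\frac{2k_0^2(u+\sigma_0^2)}{u^3}\right)\xi^2
=\frac{2a^2\sigma_0^2}{u^2}\left(u-\frac32+\frac{\sigma_0^2}{2u}\right)\xi^2.\qedhere
\]
\end{proof}

\subsection{Thin tails}

\begin{Definition}
A tail is \emph{thin} if, for some $\rho\in\{a,-a\}$, it is a shuffle of initial segments, possibly empty, of the two runs $(\rho+1,\rho+2,\ldots)$ and $(-\rho-1,-\rho-2,\ldots)$.
\end{Definition}

The first entry of a thin tail determines $\rho$. Initial segments of thin tails are thin. Negation and the $t_{j,d'}$ preserve both thin and non-thin tails.

\begin{Lemma}\label{lem:thin-tail}
Let $p$ be a thin tail. A pair with tail $p$ has thin shape. If $(p,y)$ is a tail which is not thin, then $y$ differs from every entry of $p$ by at least $2$.
\end{Lemma}

\begin{proof}
The sequence $(a,-a,p)$ is a shuffle of the runs $(\rho,\rho+1,\ldots)$ and $(-\rho,-\rho-1,\ldots)$. Suppose its entries are distinct, as they are for empty $p$. We claim that no entry $x$ is followed by both $x-1$ and $x+1$. For an entry of $p$, one of these is its predecessor in its run. For $x=\rho$, the value $\rho-1$ would have to lie in the decreasing run, which either starts below it or would pass through $\rho$. The case $x=-\rho$ is symmetric. By \eqref{eq:repeat}, any entry that can be appended is therefore new. By induction on the length, the entries of $(a,-a,p)$ and of $(a,-a,p,y)$ are distinct.

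When all contents are distinct, boxes with consecutive contents are adjacent. So the two runs fill part of a row and part of a column. Finally, a new entry at distance $1$ from an entry of $p$ is the next term of one of the runs.
\end{proof}

\subsection{Separating the branches}

\begin{Proposition}\label{prp:separate}
Suppose that $w\approx w'$ and that $w$ is not thin. If $w_1\ne0$, or if $w$ has length at most $2$, then $w'=\pm w$.
\end{Proposition}

\begin{proof}
We use Lemma~\ref{lem:rules} freely. By Lemma~\ref{lem:expansion}(i), any two related tails have the same first entry up to sign. This settles length $1$.

\emph{Length $2$.} We may assume $w=(b,e)$ and $w'=(b,e')$ with $e\ne e'$.

If $|b-e|=|b-e'|\ge2$, swap the entries of both tails. We get $e'=-e$, so $b=0$ and $w'=-w$. If $|b-e|=|b-e'|=1$, then Lemma~\ref{lem:expansion}(ii) gives $b=-b$, and again $w'=-w$.

If the two distances differ, a tail whose distance is at least $2$ can be swapped while the other is fixed. Its second entry must then be $-b$. So $\{e,e'\}=\{b+\eta,-b\}$ with $|b|\ge1$. Put $x=\eta b$. Lemma~\ref{lem:expansion}(ii) gives
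\[
0=(2x-3)u+\sigma_0^2=(2x+1)\bigl((x-1)^2-a^2\bigr).
\]
Thus $x=1\pm a$. The two tails are $\eta(x,x+1)$ and $\eta(x,-x)$, and both are thin, contrary to hypothesis.

\emph{Length at least $3$.} We use induction on the length. We first arrange that $w$ without its last entry is not thin. Write $w=(p,x,y)$ and suppose $(p,x)$ is thin. By Lemma~\ref{lem:thin-tail}, $y$ is at distance at least $2$ from all earlier entries, so some $t_{j,d'}$ takes $w$ to $(p,y,x)$. If $(p,y)$ were thin, then $y$ would be the first term of one of the runs. That run would be absent from $(p,x)$, and $w$ would be thin. So $(p,y)$ is not thin, and we apply this $t_{j,d'}$ to both $w$ and $w'$.

By induction, and after replacing $w'$ by $-w'$ if necessary, we now have
\[
w=(p,x,y),\qquad w'=(p,x,y'),\qquad p_1\ne0,\qquad(p,x)\text{ not thin}.
\]
Suppose for a contradiction that $y\ne y'$.

We reduce to the case $|x-y|\ne|x-y'|$. Suppose these distances are equal, and let $v$ be the last entry of $p$. We claim that $|v-x|\ge2$. If the common distance is $1$, then $|v-x|=1$ would make one of the tails end in $v,x,v$, against \eqref{eq:repeat}. If it is at least $2$, swapping the last two entries and truncating gives $(p,y)\approx(p,y')$. By induction $(p,y)$ is thin. So $p$ is thin, and Lemma~\ref{lem:thin-tail} proves the claim. Now swap $v$ and $x$ in both tails. Since $v$ is not the midpoint of $y$ and $y'$, the two distances become different. We rename the entries so that the tails again have the displayed form. The only condition that can be lost is $p_1\ne0$, and in that event $p=(0)$ and $y'=-y$.

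We may assume $|x-y|>|x-y'|$. Swap the last two entries of $w$ while fixing $w'$, and truncate. This gives $(p,y)\approx(p,x)$. The inductive hypothesis applies to $(p,x)$, and $y\ne x$, so $p=(0)$ and $y=-x$. But then $y'=-y=x$, which contradicts \eqref{eq:repeat}.
\end{proof}

\section{Galois groups}\label{sec:groups}

We first turn Proposition~\ref{prp:separate} into a lower bound for $G_\Theta$. We then give the upper bounds for symmetric and thin shapes, and prove the two theorems.

\subsection{Connecting the tableaux}

A pair $\{T,t_iT\}$ with $T\ne t_iT$ will be called an \emph{$i$-edge}. A $1$-edge is \emph{good} if $2c_3\ne c_1+c_2$, that is, if its tail does not begin with $0$.

\begin{Lemma}\label{lem:connect}
Suppose $\theta$ is not thin and has at least two minimal boxes. Let $\sim$ be an equivalence relation on $\SYT(\theta)$ which is preserved by all the $t_{i,d}$ and relates the two ends of each good edge. Then $\sim$ has only one class.
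\end{Lemma}

\begin{proof}
Call an edge \emph{joined} if its ends are related. It is enough to show that every edge is joined. Note that
\begin{equation}\label{eq:principle}
\text{if $T\sim T'$ and $t_{i,d}$ fixes $T'$, then $T\sim t_{i,d}T$.}
\end{equation}
We display only the relevant part of each content vector.

\emph{Step 1: all $1$-edges are joined.} After a translation, a $1$-edge which is not good has an end $T=(a,-a,0)$ with $a$ a positive integer. Suppose $a\ge2$. Then $t_2t_1$ takes $\{T,(a,0,-a)\}$ to the good edge $\{(-a,0,a),(0,-a,a)\}$, so $T\sim(a,0,-a)$. The latter is fixed by $t_{1,2a}$, and \eqref{eq:principle} gives $T\sim t_1T$. Suppose $a=1$. There is a fourth entry since $\theta$ is not thin, and it is not $0$ or $\pm1$ by \eqref{eq:repeat}. So $t_3$ takes our edge to a good one.

\emph{Step 2: lowering the index.} For $i\ge2$ an $i$-edge has the form $\{(x,b,e),(x,e,b)\}$, with $x$ in position $i-1$. If at most one of $b,e$ is at distance $1$ from $x$, then $t_it_{i-1}$ takes it to an $(i-1)$-edge. Indeed, the image is $\{(b,e,x),(e,b,x)\}$ if neither is, and $\{(x,e,b),(e,x,b)\}$ if only $b$ is.

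Otherwise $\{b,e\}=\{x-1,x+1\}$. If $i\ge3$, let $y$ be the entry before $x$. Then $|y-x|\ge2$, by \eqref{eq:repeat} applied to both ends of the edge. Now $t_it_{i-1}t_{i-2}$ takes the edge to an $(i-1)$-edge. The image is $\{(x,b,e,y),(x,e,b,y)\}$ if $|y-x|\ge3$, and $\{(x,y,e,b),(x,e,y,b)\}$ if $|y-b|=1$.

\emph{Step 3: the remaining $2$-edges.} We are left with edges whose ends begin $(x,b,e)$ and $(x,e,b)$, where $\{b,e\}=\{x-1,x+1\}$. Let $y$ be the content of another minimal box. That box is incomparable with all boxes filled before it. Hence $|y-x|\ge3$, and the $t_j$ with $j\ge4$ move $y$ to position $4$. Choose the names so that $|b-y|\ge4$. The $3$-edge $\{(x,b,e,y),(x,b,y,e)\}$ is carried to a $1$-edge by two applications of the first rule of Step~2, so it is joined. Its second end is fixed by $t_{2,2}$. By \eqref{eq:principle}, $(x,b,e,y)\sim(x,e,b,y)$.
\end{proof}

For symmetric $\theta$ we identify the centraliser of $*$ in $\Sym(\SYT(\theta))$ with $W(B_{N/2})$. Its even permutations form $W(D_{N/2})$.

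\begin{Proposition}\label{prp:lower}
Suppose $\theta\in\Theta$ is not thin, has at least two minimal boxes, and is not equivalent to any other member of $\Theta$. Then the elements of $G_\Theta$ which act trivially on all other shapes include $\Sym(\SYT(\theta))$ if $\theta$ is not symmetric, and $W(D_{N/2})$ if it is.
\end{Proposition}

\begin{proof}
Let $\{T,t_1T\}$ be a good edge of shape $\theta$, with tail $w$. By Lemma~\ref{lem:thin-tail}, $w$ is not thin. By Proposition~\ref{prp:separate} and Lemma~\ref{lem:rules}, the pairs with the same germ are exactly those with tail $\pm w$. Their shapes are equivalent to $\theta$, and so equal to it. Lemma~\ref{lem:meridian} now shows that $G_\Theta$ contains
\[
(T\ \,t_1T)\qquad\text{or}\qquad(T\ \,t_1T)(T^*\ \,t_1T^*),
\]
the second when $\theta$ is symmetric. In that case $t_1T\ne T^*$ because $w\ne-w$, so the element is a reflection in $W(D_{N/2})$.

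Let $K$ be the normal closure of all these elements in $G_\Theta$. It acts trivially on the other shapes. Its orbits on $\SYT(\theta)$ are permuted by the $t_{i,d}$, by Lemma~\ref{lem:axis}. So $K$ is transitive, by Lemma~\ref{lem:connect}.

A transitive group generated by transpositions is the full symmetric group. In the symmetric case, $K$ is generated by reflections in roots $e_i\pm e_j$, and the corresponding graph on the $N/2$ indices is connected. After changing the signs of some $e_i$, a spanning tree generates $S_{N/2}$. This group is not transitive on the $\pm e_i$, so $K$ also contains the reflection in some $e_i+e_j$. Hence $K=W(D_{N/2})$.
\end{proof}

\subsection{Symmetric shapes}

\begin{Lemma}\label{lem:parity}
Let $\theta$ be symmetric, with contents translated so that $c(T^*)=-c(T)$. If $G_\theta$ contains an odd permutation, then at most two boxes have nonzero content.
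\end{Lemma}

\begin{proof}
The group $\pi_1(Y^\circ)$ is generated by meridians of the irreducible hypersurfaces in $\CC^{n-1}\setminus Y^\circ$. Let $\Sigma$ be one whose meridian is odd. It is not a coordinate hyperplane, since $0\in Y^\circ$, so we may regard it as a hypersurface in $(\CC^\times)^n$ with coordinates $z$.

The involution $q\mapsto-q$ of the joint spectrum permutes the cycles of the meridian. As the meridian is odd, some cycle is preserved. Along a small disc transverse to $\Sigma$, the joint eigenvalues in this cycle are the values of a single Puiseux branch. If $\Sigma$ were $z_i=z_j$, then by \eqref{eq:q} the function $(1-z_j/z_i)q_i$ would tend on this branch to an eigenvalue $\pm1$ of $\Omega_{ij}$. This is impossible, since the limit must equal its own negative. So a general point of $\Sigma$ lies in $Y$, the branch is bounded, and its limit is $q=0$. By \eqref{eq:identity},
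\begin{equation}\label{eq:fixed}
\sum_{\mathcal M}t^{\,n-2|\mathcal M|}\prod_{\{i,j\}\in\mathcal M}A_{ij}=\prod_i(t-c_i)
\end{equation}
on a dense open subset of $\Sigma$.

After renumbering, this subset projects dominantly to the coordinates $z_1,\ldots,z_{n-1}$. It therefore contains a sequence with $z_i/z_{i+1}\to0$ for $i\le n-2$. Pass to a subsequence on which each $z_i/z_n$ converges in $\PP^1$. At most one of these limits, for $i<n$, lies in $\CC^\times$. So all the $A_{ij}$ but at most one tend to zero. The remaining one is bounded, because $\sum A_{ij}$ is constant by \eqref{eq:fixed}. In the limit, the left side of \eqref{eq:fixed} is divisible by $t^{n-2}$.
\end{proof}

\subsection{Thin shapes}

The following is a version of the familiar description of Bethe vectors for $\mathfrak{gl}(1|1)$ by subsets of the roots of a single polynomial; compare \cite{MVY}.

\begin{Lemma}\label{lem:thin}
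Let $\theta$ be a disconnected union of a row of $n-l$ boxes and a column of $l$ boxes, where $0<l<n$. Then $G_\theta$ is the group induced by $S_n$ on $l$-element subsets.
\end{Lemma}

\begin{proof}
Let $\rho$ and $\gamma$ be the contents of the first boxes of the row and of the column. Let $\theta_1$ be the shape with the same $n,\rho,\gamma$ and with $l=1$; it is also disconnected. A tableau of shape $\theta$ is determined by the set $I$ of entries in the column, and
\[
c_i=\rho+i-1+(\gamma-\rho-i+1)\mathbf 1_I(i)-\sum_{j<i}\mathbf 1_I(j).
\]
Identify $M_\theta$ with $\bigwedge^lM_{\theta_1}$ by $v_I\mapsto\bigwedge_{i\in I}v_{\{i\}}$, with factors in increasing order. For an operator $X$ on $M_{\theta_1}$, let $\partial X$ be its extension as a derivation. The formula for $c_i$ shows that $y_i$ acts as $\partial y_i$ plus a scalar.

If $i\in I$ and $i+1\notin I$, then $c_{i+1}-c_i=\rho-\gamma+i-1$, independently of $I$ and $l$. So by \eqref{eq:young} each $\Omega_{i,i+1}$, and hence each $\Omega_{ij}$, acts as the exterior power of its action on $M_{\theta_1}$. There it is a reflection $R$, and $\bigwedge^lR=1+\partial(R-1)$ since $R-1$ has rank one. Thus $q_i$ acts as $\partial q_i$ plus a scalar.

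The eigenlines of $M_\theta$ are therefore the wedge products of $l$ eigenlines of $M_{\theta_1}$. Finally $G_{\theta_1}=S_n$, because the $t_i$ act on $\SYT(\theta_1)$ as the adjacent transpositions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:skew} and Corollary~\ref{cor:vector}}

Part (i) is trivial for a single row or column. The other thin shapes reduce to Lemma~\ref{lem:thin} by Lemma~\ref{lem:symmetries}(ii) and (iii). For the $2\times2$ square, $N=2$ and $t_2$ is a transposition, so $G=W(B_1)$.

Let $\theta$ be any other shape. If it has a unique minimal box, delete that box. The result has two minimal boxes, is not thin, and is symmetric exactly when $\theta$ is. By Lemma~\ref{lem:symmetries}(iii) and Proposition~\ref{prp:lower} we obtain (ii). In the symmetric case we obtain, with Lemma~\ref{lem:symmetries}(i),
\[
W(D_{N/2})\subseteq G\subseteq W(B_{N/2}).
\]
If $G=W(B_{N/2})$, then by Lemma~\ref{lem:parity} at most two boxes of $\theta$ have nonzero content, after translation. Two boxes of content $0$ would force $\theta$ to be the $2\times2$ square, by \eqref{eq:repeat}. So $n=3$. Conversely, a shape with three boxes which is not thin has its boxes in distinct rows and columns. Then $N=6$, and $t_1$ is a product of three transpositions, so it is odd. This proves Theorem~\ref{thm:skew}.

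The first claim of the corollary is the case $\lambda=\emptyset$. For the second, conjugate partitions give isomorphic coverings by Lemma~\ref{lem:symmetries}(i). So the group in question is $G_\Theta$, where $\Theta$ contains $\mu/\sq$ for one $\mu$ from each pair $\{\mu,\mu^t\}$. For a non-hook $\mu$ the minimal boxes of $\mu/\sq$ have contents $\pm1$. An equivalence with $\mu'/\sq$ must therefore have $\gamma=0$, which forces $\mu'\in\{\mu,\mu^t\}$. By Proposition~\ref{prp:lower}, $G_\Theta$ contains each non-hook factor, acting trivially on all other shapes. By the proof of Lemma~\ref{lem:thin}, with $\rho=1$ and $\gamma=-1$, it acts on all the hooks together through one copy of $S_{n-1}$. \qed

\subsection{Crystals and the cactus group}

Let $\lamb=(\lambda^{(1)},\ldots,\lambda^{(m)},\sq^n)$ with $m,n\ge2$, and put $k=m+n$. We recall the results used for Theorem~\ref{thm:general}.

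Write $\mathcal X(\cdots)$ for an intersection of Schubert varieties taken with respect to the osculating flags at the marked points of a smooth rational curve. By \cite{MTV}, the cover $\pi$ is isomorphic to the family $\mathcal X(\lamb,\mu^{\mathsf c})$. Speyer \cite[Theorems~1.1, 1.2 and~1.4]{Speyer} extends it to a finite flat family over $\overline M_{0,k+1}$ whose fibres over real points are reduced. Consider a curve with two components, the first of which carries exactly the marked points $1,\ldots,m$. The fibre over it is
\begin{equation}\label{eq:speyer}
\bigcup_\kappa\ \mathcal X(\lambda^{(1)},\ldots,\lambda^{(m)},\kappa^{\mathsf c})\times\mathcal X(\kappa,\sq^n,\mu^{\mathsf c}),
\end{equation}
where $\kappa^{\mathsf c}$ and $\kappa$ are imposed on the two sides of the node.

\begin{Theorem}[White \cite{White}]\label{thm:white}
For real $z_1<\cdots<z_k$ there is a bijection from $\pi^{-1}(z)$ to $\crys(\lamb)^{\sing}_\mu$ under which every element of $PJ_k$ acts as an element of $G(\lamb;\mu)$. Let $z$ degenerate within this chamber to a curve as above. If a point of the fibre tends to the term $\kappa$ of \eqref{eq:speyer}, then the first $m$ factors of its image lie in a component isomorphic to $\crys(\kappa)$.
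\end{Theorem}

The last statement is part of the construction of the bijection \cite[Sections~3.4 and~4.7]{White}. The partition $\kappa$ is the entry $(1,m+1)$ of the growth diagram, and this is the shape of the Q-symbol of the first $m$ factors.

We use Kashiwara's tensor product rule, so that $x\ox y$ is singular exactly when $x$ is singular and $\varepsilon_i(y)\le\wt(x)_i-\wt(x)_{i+1}$ for all $i$. (To pass to the opposite rule, reverse the factors and apply the cactus generator $s_{1k}$.) Put $\crys=\crys(\sq)$. If $x$ is singular of weight $\kappa$, then the words $w$ for which $x\ox w$ is singular of weight $\kappa'$ correspond to $\SYT(\kappa'/\kappa)$. The $i$th letter is the row containing $i$.

The cactus group acts through the commutor $\sigma_{X,X'}\colon X\ox X'\to X'\ox X$ of \cite{HK}, which is a natural isomorphism of crystals. Applying it to two adjacent blocks of factors is the action of an element of $J_k$.

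\begin{Lemma}\label{lem:bk}
Consider a tensor product of crystals containing a block of consecutive factors $\crys$. On singular elements, each Bender--Knuth involution of that block, with all other factors left unchanged, is the action of an element of the pure cactus group.
\end{Lemma}

\begin{proof}
Let $X$ be the product of all factors before the two letters concerned, and consider the automorphism $\sigma_{\crys,X\ox\crys}\circ(\sigma_{X,\crys}\ox1)$ of $X\ox\crys\ox\crys$. It is natural in $X$, so to compute it we may take $X=\crys^{\ox(i-1)}$. It is then $s_{1,i}\,s_{1,i+1}\,s_{1,i}\,s_{1,i-1}$. The $s_{1,j}$ act on standard tableaux by partial evacuation \cite[Section~4.6]{White}, and this product is $t_i$ \cite{BK,CGP}. Its underlying permutation exchanges the two copies of $\crys$. We make it pure by composing with $\sigma_{\crys,\crys}$, which is the identity because $\crys\ox\crys$ is multiplicity free.
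\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Write $G=G(\lamb;\mu)$ and $\crys_j=\crys(\lambda^{(j)})$. Let $b_j^0$ be the highest element of $\crys_j$, let $\ell_j=\lambda^{(j)}_1$, and let $\nu=\sum_j\lambda^{(j)}$. Let $C^\kappa$ be the multiplicity of $L(\kappa)$ in $\bigotimes_jL(\lambda^{(j)})$. Then $C^\nu=1$, and $C^\kappa>0$ implies $\kappa_1\le\ell$. Put
\[
F=\{b_1^0\ox\cdots\ox b_m^0\ox w\mid w\in\SYT(\mu/\nu)\}\subseteq\crys(\lamb)^{\sing}_\mu.
\]

\begin{Lemma}\label{lem:F}
The group $G$ contains every permutation supported on $F$.
\end{Lemma}

\begin{proof}
Let $\Theta=\{\mu/\kappa\mid C^\kappa>0\}$ and $\theta=\mu/\nu$. Each of the $r$ rows of $\theta$ has at least two boxes, so $\theta$ is not thin. Its first row has more than $r$ boxes. A relation $c(T')=\gamma-c(T)$ with a member of $\Theta$ would give that member a column with more than $r$ boxes, which is impossible. In particular $\theta$ is not symmetric. A relation $c(T')=\gamma+c(T)$ forces $\gamma=0$, since all members have largest content $\mu_1-1$, and then $\kappa=\nu$.

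If $\theta$ has at least two minimal boxes, Proposition~\ref{prp:lower} shows that $G_\Theta$ contains $\Sym(\SYT(\theta))$, acting trivially on the other shapes. Otherwise $\nu_1=\cdots=\nu_r$. Then each $L(\lambda^{(j)})$ is one-dimensional, $\Theta=\{\theta\}$, and Theorem~\ref{thm:skew} gives the same conclusion.

In \eqref{eq:speyer}, fix the first component to be real with its points in increasing order. Let the second vary over the dense open subset of $M_{0,n+2}(\CC)$ where the fibre is reduced. Since $N=\sum_\kappa C^\kappa|\SYT(\mu/\kappa)|$, the covering over this set is the disjoint union of $C^\kappa$ copies of $\mathcal X(\kappa,\sq^n,\mu^{\mathsf c})$ for each $\kappa$. By \cite{MTV} its monodromy group is $G_\Theta$. These loops lie in the locus where Speyer's family is unramified, so their monodromy belongs to $G$. The term $\kappa=\nu$ occurs once, and corresponds to $F$ by Theorem~\ref{thm:white}.
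\end{proof}

Say that two points of the fibre are related if they are equal or their transposition lies in $G$. This is a $G$-invariant equivalence relation. Let $\Gamma$ be the class containing $F$. Any element of $G$ which sends some point of $\Gamma$ into $\Gamma$ preserves $\Gamma$. We must show that $\Gamma$ is the whole fibre.

Let $\delta=(r\ell,(r-1)\ell,\ldots,\ell)$. Then $\kappa\subseteq\delta\subseteq\mu$ whenever $C^\kappa>0$, and $\delta-\nu$ is a partition whose first row has length at least $2$. Put $n'=|\delta|-|\nu|$. For $0\le j\le m$ let
\[
\mathcal C_j=\bigl(\crys_1\ox\cdots\ox\crys_j\ox\crys^{\ox n'}\ox\crys_{j+1}\ox\cdots\ox\crys_m\ox\crys^{\ox(n-n')}\bigr)^{\sing}_\mu.
\]
Thus $\mathcal C_m$ is the fibre. We identify $\mathcal C_{j-1}$ with $\mathcal C_j$ using $\sigma_{\crys^{\ox n'},\crys_j}$. By a \emph{move} we mean a Bender--Knuth involution of the block $\crys^{\ox n'}$ in some $\mathcal C_j$, or of the whole block $\crys^{\ox n}$ in $\mathcal C_m$. Moves belong to $G$, by Lemma~\ref{lem:bk}, Theorem~\ref{thm:white} and the normality of $PJ_k$ in $J_k$.

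\begin{Lemma}\label{lem:moves}
Every move preserves $\Gamma$.
\end{Lemma}

\begin{proof}
The moves in $\mathcal C_m$ preserve $F$, and hence $\Gamma$. For the others, fix $w''\in\SYT(\mu/\delta)$. For a singular word $w$ of weight $\delta-\nu$, put
\[
x_j(w)=b_1^0\ox\cdots\ox b_j^0\ox w\ox b_{j+1}^0\ox\cdots\ox b_m^0\ox w''\in\mathcal C_j.
\]
By naturality the commutor sends $w\ox b_j^0$ to $b_j^0\ox w$. So $x_j(w)$ is identified with $x_m(w)\in F$.

Given $i<n'$, choose $w\in\SYT(\delta-\nu)$ in which $i$ and $i+1$ are not in the same column. Such a tableau exists: otherwise a transposition would act by $-1$ in \eqref{eq:young}, and $\delta-\nu$ would be a single column. If the $i$th and $(i+1)$st letters of $w$ are equal, the $i$th move fixes $x_j(w)$. If not, exchanging them gives another singular word $w'$, and the move sends $x_j(w)$ to $x_j(w')$. In both cases a point of $\Gamma$ is sent into $\Gamma$.
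\end{proof}

It remains to take an arbitrary element of $\mathcal C_m$ into $F$ by moves. Its first $m$ factors have total weight $\kappa\subseteq\delta$. Using moves in $\mathcal C_m$, arrange that the next $n'$ letters fill $\delta/\kappa$. The first $m+n'$ factors now have total weight $\delta$, and this will remain so. Pass to $\mathcal C_0$.

Suppose inductively that we have reached an element
\[
b_1^0\ox\cdots\ox b_{j-1}^0\ox w\ox b_j\ox\cdots\ox b_m\ox w''\in\mathcal C_{j-1},
\]
and let $\alpha=\wt(w)$. Moves allow us to replace $w$ by the word $1^{\alpha_1}2^{\alpha_2}\cdots r^{\alpha_r}$, which fills the same skew shape row by row. Every weight of $\crys_h$ has coordinates between $0$ and $\ell_h$. Since $\delta_i-\delta_{i+1}=\ell$, we get for each $i<r$
\[
(\alpha_i-\alpha_{i+1})+\bigl(\wt(b_j)_i-\wt(b_j)_{i+1}\bigr)\ \ge\ \ell-\sum_{h\ne j}\ell_h\ =\ \ell_j\ \ge\ \varphi_i(b_j).
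\]
The second bracket equals $\varphi_i(b_j)-\varepsilon_i(b_j)$, so $\alpha_i-\alpha_{i+1}\ge\varepsilon_i(b_j)\ge0$. It follows that $w$ is singular, and then that $w\ox b_j$ is singular. Its image under the commutor is singular too, and so begins with $b_j^0$. We have reached an element of the same form in $\mathcal C_j$.

After $m$ steps we arrive in $F$. By Lemma~\ref{lem:moves}, the element we started from lies in $\Gamma$. So $G$ contains all transpositions, and $G=S_N$. \qed

\begin{thebibliography}{99}

\bibitem{ALTZ} A.~Alexandrov, S.~Leurent, Z.~Tsuboi and A.~Zabrodin. The master T-operator for the Gaudin model and the KP hierarchy. arXiv:1306.1111.

\bibitem{BLZZ} M.~Beketov, A.~Liashyk, A.~Zabrodin and A.~Zotov. Trigonometric version of quantum-classical duality in integrable systems. arXiv:1510.07509.

\bibitem{BK} A.~D. Berenstein and A.~N. Kirillov. Groups generated by involutions, Gelfand--Tsetlin patterns, and combinatorics of Young tableaux. \emph{Algebra i Analiz}, 7(1):92--152, 1995.

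\bibitem{BL} T.~Brazelton and J.~Levinson. Twisted $\mathbb A^1$-degrees of Wronski maps. arXiv:2610.23816.

\bibitem{BMS} C.~J. Brooks, A.~Mart\'in del Campo and F.~Sottile. Galois groups of Schubert problems of lines are at least alternating. arXiv:1207.4280.

\bibitem{CGP} M.~Chmutov, M.~Glick and P.~Pylyavskyy. The Berenstein--Kirillov group and cactus groups. \emph{J. Comb. Algebra}, 4, 2020. arXiv:1609.02046.

\bibitem{FPR} G.~Frieden, P.~Pylyavskyy and L.~Rybnikov. The big cactus group, invariant tensors, and rectangular tableaux. arXiv:2610.24842.

\bibitem{HKRW} I.~Halacheva, J.~Kamnitzer, L.~Rybnikov and A.~Weekes. Crystals and monodromy of Bethe vectors. \emph{Duke Math. J.}, 169, 2020.

\bibitem{Harris} J.~Harris. Galois groups of enumerative problems. \emph{Duke Math. J.}, 46(4):685--724, 1979.

\bibitem{HSZ} N.~Hein, F.~Sottile and I.~Zelenko. A congruence modulo four in real Schubert calculus. arXiv:1211.7160.

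\bibitem{HK} A.~Henriques and J.~Kamnitzer. Crystals and coboundary categories. \emph{Duke Math. J.}, 132(2):191--216, 2006.

\bibitem{KR} J.~Kamnitzer and L.~Rybnikov. Cactus flower spaces and monodromy of Bethe vectors. arXiv:2507.12829.

\bibitem{LS} A.~Leykin and F.~Sottile. Galois groups of Schubert problems via homotopy computation. \emph{Math. Comp.}, 78(267):1749--1765, 2009.

\bibitem{LR} S.~Liao and L.~Rybnikov. Maximal transitivity of the cactus group on standard Young tableaux. arXiv:2506.16561.

\bibitem{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko. Schubert calculus and representations of the general linear group. \emph{J. Amer. Math. Soc.}, 22(4):909--940, 2009.

\bibitem{MTV2} E.~Mukhin, V.~Tarasov and A.~Varchenko. KZ characteristic variety as the zero set of classical Calogero--Moser Hamiltonians. \emph{SIGMA}, 8, 2012.

\bibitem{MVY} E.~Mukhin, B.~Vicedo and C.~Young. Gaudin models for $\mathfrak{gl}(m|n)$. \emph{J. Math. Phys.}, 56, 2015.

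\bibitem{OV} A.~Okounkov and A.~Vershik. A new approach to representation theory of symmetric groups. \emph{Selecta Math.}, 2(4):581--605, 1996.

\bibitem{Purbhoo} K.~Purbhoo. Jeu de taquin and a monodromy problem for Wronskians of polynomials. \emph{Adv. Math.}, 224, 2010. arXiv:0902.1321.

\bibitem{SW} F.~Sottile and J.~White. Double transitivity of Galois groups in Schubert calculus of Grassmannians. arXiv:1312.5987.

\bibitem{Speyer} D.~E. Speyer. Schubert problems with respect to osculating flags of stable rational curves. \emph{Algebraic Geometry}, 1(1):14--45, 2014.

\bibitem{White} N.~White. The monodromy of real Bethe vectors for the Gaudin model. arXiv:1511.04740.

\end{thebibliography}

\end{document}
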